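\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,mathrsfs}

\newcommand{\sA}{\mathscr A}
\newcommand{\sB}{\mathscr B}
\newcommand{\be}{{\mathbf e}}
\newcommand{\bL}{{\mathbf L}_N}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\ttK}{{\mathtt K}}
\newcommand{\SX}{{\mathbb X}}
\newcommand{\SH}{{\mathbb H}}
\newcommand{\SR}{{\mathbb R}}
\newcommand{\ST}{{\mathbb T}}
\newcommand{\SZ}{{\mathbb Z}}
\newcommand{\SE}{{\mathbb E}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cQ}{{\mathcal Q}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\e}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\bone}{{\mathbf 1}}
\newcommand{\tri}[1]{|\!|\!| #1 |\!|\!|}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sig}{sign}
\DeclareMathOperator{\spn}{span}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
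\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal $N$-term approximation in general bases]{Optimal rates of $N$-term approximation in general bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the best order of $N$-term approximation that a Schauder basis of $L^p(\ST^d)$ can give for functions of smoothness $r$. In $L^2$ no Schauder basis improves on the wavelet rate $N^{-r/d}$, which extends Kashin's theorem for orthonormal bases. For every other $p$ wavelets can be beaten: the optimal order is $(N\log N)^{-r/d}$ if $1<p<\infty$, and $N^{-1-r/d}$ at the endpoints. The gain of any basis over wavelets is bounded by its greedy Lebesgue constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $\SX$ be a real Banach space. By a \emph{basis} we mean a sequence $\sB=\{\be_k\}$ with dense span, having biorthogonal functionals $\be_k^*$ such that
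\[
\ttK=\ttK(\sB)=\sup_k\|\be_k\|\,\|\be_k^*\|<\infty .
\]
For a finite set $A$ put $P_Ax=\sum_{k\in A}\be_k^*(x)\be_k$. Then $\sB$ is a \emph{Schauder basis} when $\bb(\sB)=\sup_m\|P_{\{1,\dots,m\}}\|$ is finite, and in that case $\ttK\le2\bb(\sB)$. The linear combinations of at most $N$ basis vectors form the set $\Sigma_N$, and for $x\in\SX$ and $F\subset\SX$ we write
\[
\sigma_N(x)=\sigma_N(x,\sB)=\dist(x,\Sigma_N),\qquad \sigma_N(F,\sB)=\sup_{f\in F}\sigma_N(f).
\]
None of these quantities changes when the $\be_k$ are rescaled. So we take $\|\be_k\|=1$, except while a basis is being constructed.

The thresholding greedy algorithm replaces $x$ by $P_\Gamma x$, where $\Gamma$ indexes $N$ coefficients of largest modulus. Its Lebesgue constant $\bL$ is the best constant in
\begin{equation}\label{leb}
\|x-P_\Gamma x\|\le\bL\,\sigma_N(x).
\end{equation}
Bern\'a, Blasco and Garrig\'os \cite{BBG} obtained sharp bounds for $\bL$ in general bases, among them
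\begin{equation}\label{bbg}
\sup_{|A|\le N}\|I-P_A\|\le\bL\le1+3\ttK N .
\end{equation}
Such bounds compare the algorithm with the best approximation \emph{in the same basis}. To compare different bases one must also know how small the other factor in \eqref{leb} can be. This is the problem of best basis selection, and we solve it here, in order of magnitude, for the classical smoothness classes.

Let $\SX_p=L^p(\ST^d)$ if $1\le p<\infty$, and $\SX_\infty=C(\ST^d)$. Given $r>0$, we call $F$ a \emph{class of order $r$} in $\SX_p$ if it is bounded in the Besov space $B^r_{p,\infty}(\ST^d)$ and contains a ball of $B^r_{\infty,1}(\ST^d)$ centered at $0$. The unit balls of the H\"older space $C^r$, and of the spaces $W^r_\tau$ and $B^r_{\tau,\theta}$ with $p\le\tau\le\infty$ and $1\le\theta\le\infty$, are of this kind. We always write
\[
\al=r/d .
\]
For these classes a smooth wavelet basis gives $\sigma_N(F,\sB)\approx N^{-\al}$, whatever the value of $p$. Our main result shows that this is optimal among Schauder bases if and only if $p=2$.

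\begin{theorem}\label{th1}
Let $1\le p\le\infty$, let $F$ be a class of order $r$ in $\SX_p$, and for $N\ge2$ set
\[
\rho_p(N)=\begin{cases}
N^{-\al}&\text{if }p=2,\\
(N\log N)^{-\al}&\text{if }1<p<\infty,\ p\ne2,\\
N^{-\al-1}&\text{if }p=1\text{ or }p=\infty .
\end{cases}
\]
Every Schauder basis of $\SX_p$ with $\bb(\sB)\le b$ satisfies
\begin{equation}\label{low}
\sigma_N(F,\sB)\ge c(p,d,F,b)\,\rho_p(N).
\end{equation}
Moreover, there is a Schauder basis of $\SX_p$ with $\bb(\sB)\le C(p,d)$ and
\begin{equation}\label{up}
\sigma_N(F,\sB)\le C(p,d,F)\,\rho_p(N).
\end{equation}
If $p<\infty$, a single basis gives \eqref{up} for all $N$, $r$ and $F$.
\end{theorem}

For $p=\infty$ the basis in \eqref{up} has to depend on $N$; see Remark \ref{remC}. The case $p=2$ is deduced from the next theorem, which can be applied to any class that contains large cubes. We denote by $\SE$ the expectation, and by $\e=(\e_i)$ independent uniform signs.

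\begin{theorem}\label{th2}
Let $\sB$ be a Schauder basis of a Hilbert space $\SH$ with $\bb(\sB)\le b$. If $\varphi_1,\dots,\varphi_n\in\SH$ are orthonormal and $1\le N\le n$, then
\begin{equation}\label{cube}
\SE\,\sigma_N\Big(\sum_{i=1}^n\e_i\varphi_i\Big)\ge\sqrt n-C(b)\sqrt{N\log(en/N)} .
\end{equation}
\end{theorem}

Let us compare these statements with earlier work. Kashin \cite{Ka} proved that, in any \emph{orthonormal} basis, an $n$-dimensional cube contains a point with $\sigma_N\ge c\sqrt n$ for $N\le cn$, and deduced lower bounds for smoothness classes. Donoho \cite{Do} showed that an unconditional basis of a class is essentially the best orthonormal basis for it. The competition was opened to Riesz bases by Dahlke, Novak and Sickel \cite{DNS}, to greedy bases of $L^p$ by DeVore, Petrova and Temlyakov \cite{DPT}, and to unconditional bases by Bednorz \cite{Be}. In each case the natural basis of the class remains the best one, but the competitors are all unconditional. Theorem \ref{th2} removes this restriction in Hilbert spaces, with no loss. By \eqref{up}, it cannot be removed in any other $L^p$.

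Lower bounds of order $(N\log N)^{-\al}$ are familiar for dictionaries of polynomial size; see \cite{Te}. Our proof of \eqref{low} for $1<p<\infty$, $p\neq2$, is that counting argument combined with a theorem of Gurarii--Gurarii and James. The new points are that a Schauder basis, which has no redundancy, can gain the full logarithm when $p\ne2$, and that it can gain nothing when $p=2$. The first rests on a vector quantization scheme built into the basis (\S\ref{ex1}). The second rests on a reverse H\"older inequality for the singular values of a basic sequence (Lemma \ref{RH}).

Our last theorem covers all the bases considered in \cite{BBG}. It shows that a gain in $\sigma_N$ has to be paid for in $\bL$.

\begin{theorem}\label{th3}
Let $1\le p\le\infty$ and let $F$ be a class of order $r$ in $\SX_p$. There is $c=c(p,d,F)>0$ such that, for every basis $\sB$ of $\SX_p$ and every $N\geq1$,
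\begin{equation}\label{gen}
\sigma_N(F,\sB)\ge\frac{c\,N^{-\al}}{\bL}\ge\frac{c}{4\ttK}\,N^{-\al-1}.
\end{equation}
Moreover, for each $N$ there is a basis of $\SX_p$ with $\ttK\le C(p,d)$ and $\sigma_N(F,\sB)\le C(p,d,F)N^{-\al-1}$.
\end{theorem}

Thus both inequalities in \eqref{gen} are sharp in order for every $p$, and $\bb(\sB)$ cannot be replaced by $\ttK(\sB)$ in Theorem \ref{th2}. All our upper bounds concern best $N$-term approximation. We do not claim that thresholding attains them.

\section{Some preliminary lemmas}

We write $\ell^p_n$ for $\SR^n$ with the norm $\|\cdot\|_p$, and $\delta_k$ for the unit vectors. The Schatten norm of an operator is $\|\cdot\|_{S_q}$. Implicit constants may depend on $p$, $d$, $F$ and, when it appears, on $b$. Those in bounds for $\ttK$ and $\bb$ never depend on $F$.

\subsection{Singular values of basic sequences}

The next lemma is a matrix analogue of the reverse H\"older inequality for $A_2$ weights. The use of the angle between past and future goes back to Helson and Szeg\H{o} \cite{HS}; see \cite{LX} for a noncommutative version of their theorem.

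We use two classical facts about complex $M\times M$ matrices \cite[Chapter III]{GK}. First, the Riesz--Thorin theorem holds for the norms $S_q$. Second, the truncation $\Delta$, which replaces the entries below the diagonal by zeros, has norm at most $C_0$ on $S_4$, with $C_0\geq1$ independent of $M$.

\begin{lemma}\label{RH}
For every $b\ge1$ there are $q\in(2,4)$ and $C$ with the following property. If $v_1,\dots,v_M$ is a basic sequence with constant at most $b$ in a Hilbert space, and $T$ is defined on $\ell^2_M$ by $T\delta_k=v_k$, then
\[
\|T\|_{S_q}\le C\Big(\sum_{k=1}^M\|v_k\|^q\Big)^{1/q}.
\]
\end{lemma}

\begin{proof}
We may assume $b>1$. Applying Gram--Schmidt to $v_1,\dots,v_M$, we regard $T$ as an upper triangular matrix with columns $v_k$. Applying it in the reverse order, we write $T=OL$ with $O$ orthogonal and $L$ lower triangular. The diagonal part $D=\Delta(L)$ of $L$ satisfies $|D_{kk}|\le\|v_k\|$.

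Consider the following maps on matrices:
\[
\cP(A)=\Delta(A),\qquad \cQ(A)=O\,(I-\Delta)(O^{t}A).
\]
They project the $k$-th column of $A$ orthogonally onto $H_k=\spn\{v_l\}_{l\le k}$ and onto $H^k=\spn\{v_l\}_{l>k}$, respectively. A unit vector of $H_k$ is at distance at least $1/b$ from $H^k$. So the product of these two orthogonal projections has norm at most $(1-b^{-2})^{1/2}$, also after complexification. Therefore
\[
\|\cP\cQ\|_{S_2\to S_2}\le(1-b^{-2})^{1/2},\qquad \|\cP\cQ\|_{S_4\to S_4}\le C_0(1+C_0).
\]
By interpolation there are $q\in(2,4)$ and $\kappa<1$, depending only on $b$, such that $\|\cP\cQ\|_{S_q\to S_q}\le\kappa$. Also $\|\cP\|_{S_q\to S_q}\le C_0$.

Now $T-\cQ T=O\Delta(L)=OD$ and $\cP T=T$, so that
\[
T=\cP\cQ T+\cP(OD).
\]
Hence $(1-\kappa)\|T\|_{S_q}\le C_0\|D\|_{S_q}$, which gives the lemma.
\end{proof}

\begin{lemma}\label{eta}
For every $b\geq1$ there are $t\in(2,\infty)$ and $C$ such that, if $\sB$ is a normalized Schauder basis of $\SH$ with $\bb(\sB)\le b$ and $\Pi$ is an orthogonal projection of rank $n$, then
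\[
\sum_k\|\Pi\be_k\|^t\le Cn .
\]
\end{lemma}

\begin{proof}
Let $\frac1t=\frac12-\frac1q$, $\eta_k=\|\Pi\be_k\|$ and $S=\sum_{k\le M}\eta_k^t$. Apply Lemma \ref{RH} to the nonzero vectors among $v_k=\eta_k^{t/q}\be_k$, $k\le M$. Since $\|\Pi v_k\|^2=\|v_k\|^q=\eta_k^t$, H\"older's inequality gives
\[
S^{1/2}=\|\Pi T\|_{S_2}\le\|\Pi\|_{S_t}\|T\|_{S_q}\lesssim n^{1/t}S^{1/q}.
\]
So $S\lesssim n$, uniformly in $M$.
\end{proof}

\subsection{Vectors with many largest coefficients}

Here we use the Borsuk--Ulam theorem, in the spirit of \cite{DHM}.

\begin{lemma}\label{ties}
Let $T_1,T_2:\SR^n\to c_0$ be linear, and let $2\le m\le n/2$. There is $a\ne0$ such that, for $i=1,2$, at least $m$ entries of $T_ia$ have modulus $\|T_ia\|_\infty$.
\end{lemma}

\begin{proof}
For $z\in c_0$ let $\lambda(z)$ be the $m$-th largest of the numbers $|z_k|$, and put
\[
S(z)_k=\sig(z_k)\big(|z_k|-\lambda(z)\big)_+,\qquad
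\Phi(z)=\Big(\sum_k2^{-kl}S(z)_k\Big)_{l=1}^{m-1}.
\]
The map $\Phi$ is odd and continuous. As $S(z)$ has at most $m-1$ nonzero entries, Vandermonde's determinant shows that $\Phi(z)=0$ only if $S(z)=0$, that is, only if $\lambda(z)=\|z\|_\infty$. Since $2(m-1)<n$, the odd map $a\mapsto(\Phi(T_1a),\Phi(T_2a))$ vanishes somewhere on the unit sphere.
\end{proof}

\subsection{Wavelets}

Fix the real orthonormal basis of periodized Meyer wavelets on $\ST^d$. We include the constant function in generation $0$, so that generation $j\ge0$ has $n_j\approx2^{jd}$ elements. Multiplying these by $n_j^{1/p-1/2}$ and by $n_j^{1/2-1/p}$ we get biorthogonal families $\psi_{j,k}$ and $\psi^*_{j,k}$. Define $R_j:\ell^p_{n_j}\to\SX_p$ and $Q_j:\SX_p\to\ell^p_{n_j}$ by
\[
R_ja=\sum_ka_k\psi_{j,k},\qquad Q_jf=\Big(\int f\psi^*_{j,k}\Big)_k .
\]
Then $Q_jR_j=I$. We need the following standard properties; see \cite{Me}.
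\begin{itemize}
\item[(W1)] $\|R_j\|,\|Q_j\|\lesssim1$, and $f=\sum_jR_jQ_jf$ in norm for all $f\in\SX_p$.
\item[(W2)] If $F$ is a class of order $r$, then $\|Q_jf\|_p\lesssim2^{-jr}$ for $f\in F$. Also, there is $c_F>0$ such that $c_F2^{-jr}R_ja\in F$ whenever $\|a\|_\infty\le n_j^{-1/p}$.
\item[(W3)] Given a ball in $\ST^d$ and $\eta>0$, every sufficiently high generation contains a wavelet with $|\psi_{j,k}|,|\psi_{j,k}^*|\le\eta$ outside that ball.
\end{itemize}

\subsection{Assembling bases}

Both parts of the next lemma are well known. The second is a form of the block perturbations of Pe\l czy\'nski and Singer \cite{PS}.

\begin{lemma}\label{glue}
{\rm(a)} Let $\{Z_i\}$ be a finite dimensional decomposition whose partial sum projections have norm at most $b_0$. If each $Z_i$ has a basis with constant at most $b_1$, then these bases, listed consecutively, form a Schauder basis with constant at most $3b_0b_1$.

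{\rm(b)} Let $E$ and $U$ be finite dimensional, with bases $\{x_k\}$ and $\{u_k\}$ of constant at most $b_1$, and let $V:U\to E$ be linear. Then the $x_k$, followed by the $u_k+Vu_k$, form a basis of $E\oplus_pU$ with constant at most $(1+\|V\|)^2b_1$.
\end{lemma}

\begin{proof}
In (a), a partial sum consists of complete blocks and an initial part of one more block, so its norm is at most $b_0+2b_0b_1$. For (b), the map $(x,u)\mapsto(x+Vu,u)$ and its inverse have norm at most $1+\|V\|$.
\end{proof}

An \emph{enlargement} of $\ell^p_n$ will be an ordered basis $\sA$ of $\ell^p_{n'}$, for some $n'\ge n$. We identify $\ell^p_n$ with the first $n$ coordinates and set
\[
\omega_m(\sA)=\sup\{\sigma_m(x,\sA)\colon x\in\ell^p_n,\ \|x\|_p\le1\},\qquad m\ge0 .
\]
Note that $\omega_m\le1$, and that $n'$ is unrestricted. The next lemma hides the extra coordinates at frequencies so high that smooth functions hardly see them.

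\begin{lemma}\label{transfer}
For each $j\ge0$ let $\sA_j$ be an enlargement of $\ell^p_{n_j}$, with $\sup_j\ttK(\sA_j)<\infty$. There is a basis $\sB$ of $\SX_p$ with
\[
\ttK(\sB)\lesssim\sup_j\ttK(\sA_j),\qquad\bb(\sB)\lesssim\sup_j\bb(\sA_j),
\]
such that for every $r>0$, every class $F$ of order $r$, and all integers $m_j\ge0$ with $\sum_jm_j\le N/2$,
\begin{equation}\label{tr}
\sigma_N(F,\sB)\lesssim\sum_{j\ge0}2^{-jr}\omega_{m_j}(\sA_j)+2^{-rN/2}.
\end{equation}
The implicit constants do not depend on the $\sA_j$.
\end{lemma}

\begin{proof}
Appending a new coordinate and its unit vector to $\sA_j$, we may assume $n_j'>n_j$. Let $Y=\SX_p\oplus\ell^p$, with $c_0$ in place of $\ell^\infty$. Split $\ell^p$ into consecutive coordinate blocks $U_j$ of dimension $n_j'-n_j$. By (W1), the spaces $R_j(\ell^p_{n_j})\oplus U_j$ form a finite dimensional decomposition of $Y$, and the maps $R_j\oplus I$ identify them with $\ell^p_{n'_j}$, uniformly in $j$. So the images of the $\sA_j$, listed consecutively, form a basis $\sB'$ of $Y$ with the required bounds for $\ttK$ and $\bb$.

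Fix pairwise disjoint balls $B_1,B_2,\dots$ in $\ST^d$. Choose $j_1<j_2<\cdots$ so large that
\begin{itemize}
\item $(0,\delta_1),\dots,(0,\delta_k)$ lie in the span of the first $j_k$ elements of $\sB'$;
\item generation $j_k$ contains a wavelet $v_k$, with dual function $v_k^*$, such that $|v_k|,|v_k^*|\le2^{-k}$ outside $B_k$.
\end{itemize}
Splitting $v_k$ and $v_k^*$ into their parts inside and outside $B_k$, we see that
\[
\Big\|\sum_ka_kv_k\Big\|_p\lesssim\|a\|_p,\qquad\big\|(v_k^*(f))_k\big\|_p\lesssim\|f\|_p .
\]
Also $v_k^*(f)\to0$, by (W1). Hence
\[
\Theta f=\Big(f+\sum_k\big(v_{2k}^*(f)-v_k^*(f)\big)v_k,\ \big(v^*_{2k-1}(f)\big)_k\Big)
\]
defines an isomorphism from $\SX_p$ onto $Y$, with inverse
\[
\Theta^{-1}(g,a)=g+\sum_kv_k^*(g)(v_{2k}-v_k)+\sum_ka_kv_{2k-1},
\]
and $\|\Theta\|,\|\Theta^{-1}\|\lesssim1$. We take $\sB=\Theta^{-1}\sB'$.

Let $f\in F$ and $\Theta f=(g,a)$. Since $j_{2k}\geq j_{2k-1}\ge j_k$, (W2) gives $\|Q_jg\|_p\lesssim2^{-jr}$ and $|a_k|\lesssim2^{-j_kr}$. Each vector $(R_jQ_jg,0)$ can be approximated by $m_j$ elements of $\sB'$ with error $\lesssim2^{-jr}\omega_{m_j}(\sA_j)$. The part of $(0,a)$ with $j_k\le N/2$ is a combination of at most $N/2$ elements of $\sB'$, and the remaining part has norm $\lesssim2^{-rN/2}$. Adding these errors gives \eqref{tr}.
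\end{proof}

\section{Proof of the theorems}

This section contains the lower bounds. The bases which attain them are built in \S\ref{examples}.

\subsection{Proof of Theorem \ref{th2}}

Let $x_\e=\sum_i\e_i\varphi_i$. Projecting $x_\e$ orthogonally onto the span of any $N$ basis vectors, we see that
\[
\sigma_N(x_\e)\ge\sqrt n-\sup\{\langle x_\e,y\rangle\colon y\in\Sigma_N,\ \|y\|\le1\}.
\]
Put $\SH_M=\spn\{\be_k\}_{k\le M}$ and $\Omega=\{y\in\Sigma_N\cap\SH_M\colon\|y\|\le1\}$. By monotone convergence it is enough to prove that, uniformly in $M$,
\begin{equation}\label{width}
\SE\sup_{y\in\Omega}\langle x_\e,y\rangle\lesssim\sqrt{N\log(en/N)} .
\end{equation}

Let $\eta_k=(\sum_i\langle\varphi_i,\be_k\rangle^2)^{1/2}\le1$. With $t$ as in Lemma \ref{eta}, set
\[
s=2t+\log(n/N),\qquad\Lambda=\sqrt s\,n^{1/s}.
\]
That lemma gives $\sum_k\eta_k^{s/2}\le\sum_k\eta_k^t\lesssim n$. Summing over the $k\le M$ with $\eta_k>0$, define a seminorm on $\SH_M$ and a random variable by
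\[
\tri y=\Big(\sum_k\eta_k^{s/2}|\be_k^*(y)|^s\Big)^{1/s},\qquad
\beta=\Big(\sum_k\eta_k^{-s/2}|\langle x_\e,\be_k\rangle|^s\Big)^{1/s}.
\]
Let $G$ be a standard Gaussian vector in $\SH_M$. The variable $\be_k^*(G)$ is Gaussian with variance at most $4b^2$, so $\SE|\be_k^*(G)|^s\le(2b\sqrt s)^s$. By Khintchine's inequality, $\SE|\langle x_\e,\be_k\rangle|^s\le(\sqrt s\,\eta_k)^s$. It follows that
\begin{equation}\label{mom}
\SE\tri G\lesssim\Lambda,\qquad\SE\beta\lesssim\Lambda .
\end{equation}
Since $\langle x_\e,\be_k\rangle=0$ when $\eta_k=0$, H\"older's inequality gives, for $z\in\Sigma_{2N}\cap\SH_M$,
\begin{equation}\label{hol}
\langle x_\e,z\rangle=\sum_k\be_k^*(z)\langle x_\e,\be_k\rangle\le(2N)^{1-2/s}\,\beta\,\tri z .
\end{equation}

We now use the dual Sudakov inequality \cite{PT}, \cite[\S3.3]{LT}. It states that, for any seminorm and any $h>0$, the Euclidean unit ball can be covered by $\mathcal N$ balls of radius $h$ for that seminorm, where $\sqrt{\log\mathcal N}\le C\,\SE\tri G/h$ and $C$ is absolute. Choose a point $y_l\in\Omega$ in each of these balls that meets $\Omega$. Every $y\in\Omega$ can then be written as $y_l+z$, with $z\in\Sigma_{2N}\cap\SH_M$ and $\tri z\le2h$.

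The $\langle x_\e,y_l\rangle$ are Rademacher sums with variance at most $1$, so the expectation of their maximum is at most $\sqrt{2\log\mathcal N}$. Together with \eqref{mom} and \eqref{hol}, this yields
\[
\SE\sup_{y\in\Omega}\langle x_\e,y\rangle\lesssim\Lambda\big(h^{-1}+hN^{1-2/s}\big).
\]
For $h=N^{1/s-1/2}$ the right hand side equals $2\sqrt{sN}\,(n/N)^{1/s}\le2e\sqrt{sN}$. This proves \eqref{width}. \qed

\subsection{Proof of Theorem \ref{th3}}

Let $j$ be the least integer with $n=n_j\ge4N$, so that $2^{-jr}\approx N^{-\al}$. Apply Lemma \ref{ties} with $m=\lfloor n/2\rfloor\ge2N$ to
\[
T_1a=(a_1,\dots,a_n,0,\dots),\qquad T_2a=\big(\be_k^*(R_ja)\big)_k .
\]
Normalize the resulting vector by $\|a\|_\infty=n^{-1/p}$, and let $x=R_ja$. Then $\|a\|_p\ge(m/n)^{1/p}\ge1/3$, so $\|x\|\gtrsim1$ by (W1). Also $c_F2^{-jr}x\in F$ by (W2).

Let $y\in\Sigma_N$. At least $2N$ coefficients of $x$ have maximal modulus, so $N$ of them are indexed by a set $\Gamma$ with $P_\Gamma y=0$. From \eqref{leb} and \eqref{bbg} we get
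\[
\|x\|\le\|x-P_\Gamma x\|+\|P_\Gamma(x-y)\|\le(1+2\bL)\|x-y\|\le3\bL\|x-y\| .
\]
This gives the first inequality in \eqref{gen}, and the second follows from \eqref{bbg}. The last assertion of the theorem is proved in \S\ref{ex4}. \qed

\subsection{Proof of Theorem \ref{th1}}

For $p=1$ and $p=\infty$, \eqref{low} follows from \eqref{gen} and $\ttK\le2b$.

For $p=2$, choose $A=A(b)\geq1$ so that the right hand side of \eqref{cube} is at least $\sqrt n/2$ when $n\ge AN$. Apply Theorem \ref{th2} to the first generation of wavelets with $n=n_j\ge AN$. It gives signs with $\sigma_N(n^{-1/2}R_j\e)\ge1/2$, and \eqref{low} follows from (W2).

Now let $1<p<\infty$. By the theorem of Gurarii--Gurarii and James \cite{GG,Ja}, there is $t=t(p,b)\in(1,\infty)$ such that every normalized basic sequence in $L^p$ with constant at most $b$ satisfies $\|\sum a_k\be_k\|\le C(p,b)\|a\|_{t'}$, where $t'$ is the conjugate exponent. By duality,
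\begin{equation}\label{james}
\sum_k|\phi(\be_k)|^t\lesssim\|\phi\|^t,\qquad\phi\in\SX_p^*.
\end{equation}
Fix $n=n_j\ge N$, give $\SR^n$ the norm $|a|=n^{-1}\sum_i|a_i|$, and put $\Phi=n^{1/p}Q_j$. Then $|\Phi f|\le\|Q_jf\|_p\le C_1\|f\|$. The coordinates of $\Phi$ are functionals of norm at most $C_1n$, so \eqref{james} and Jensen's inequality give
\begin{equation}\label{few}
\sum_k|\Phi\be_k|^t\lesssim n^t .
\end{equation}

The vectors $x_\e=n^{-1/p}R_j\e$ satisfy $\Phi x_\e=\e$ and $\|x_\e\|\lesssim1$. Suppose that for every $\e\in\{\pm1\}^n$ there is $y_\e\in\Sigma_N$ with $\|x_\e-y_\e\|\le1/(16C_1)$. The coefficients of the $y_\e$ are then bounded by some $C_2\lesssim1$. By \eqref{few}, the set
\[
S=\{k\colon|\Phi\be_k|>1/(16C_2n)\}
\]
has cardinality $\#S\lesssim n^{2t}$, and
\[
|\e-\Phi P_Sy_\e|\le\frac1{16}+\frac N{16n}\le\frac18 .
\]
The points $\Phi P_Sy_\e$ have norm at most $9/8$ and lie in at most $(1+\#S)^N$ subspaces of dimension at most $N$. In each subspace, the ball of radius $9/8$ has a $\frac18$-net with at most $19^N$ points. Thus $\{\pm1\}^n$ is covered by $19^N(1+\#S)^N$ balls of radius $1/4$.

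Two sign vectors in one such ball differ in at most $n/4$ places. By Hoeffding's inequality, each ball contains at most $2^ne^{-n/8}$ sign vectors. We conclude that $n\lesssim N\log(2n)$.

This is false if $j$ is the least integer with $n_j\ge AN\log N$, for a large constant $A$. For that $j$ some $x_\e$ has $\sigma_N(x_\e)\ge1/(16C_1)$, and (W2) gives \eqref{low}. The bound \eqref{up} holds for wavelets when $p=2$, by (W1) and (W2). The other cases are proved in \S\S\ref{ex1}--\ref{ex3}. \qed

\section{Examples}\label{examples}

\subsection{A basis which beats wavelets in $L^p$, $1<p<\infty$, $p\ne2$}\label{ex1}

The idea is to encode about $\log n$ coefficients with one basis vector. Each codeword receives a tag in a new coordinate, which makes the codewords part of a basis. The tags are much longer than the codewords. However, they add up with a larger exponent, so their total contribution is negligible.

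\begin{proposition}\label{P1}
Let $1<p<\infty$, $p\ne2$. There is $c_p>0$ such that every $\ell^p_n$ has an enlargement $\sA$ with $\bb(\sA)\lesssim1$ and
\[
\omega_m(\sA)\lesssim(2n)^{-c_pm/n},\qquad m\ge0 .
\]
\end{proposition}

\begin{proof}
Increasing $n$ by a factor less than $2$, we may assume that it is a power of $2$. We may also assume that $n$ is large, since for bounded $n$ the unit vector basis will do. Put
\[
p_0=\min\{p,2\},\qquad p_1=\max\{p,2\},\qquad\gamma=1/p_0-1/p_1>0 .
\]
Let $D$ be the largest power of $2$ with $32^D\le n^{\gamma/2}$. Then $D\approx\log n$, $D$ divides $n$, and $M=8^Dn/D$ is a power of $2$.

We identify $\ell^p_n$ and $\ell^p_M$ isometrically with spaces of dyadic step functions in $L^p[0,1]$. Each then has two normalized bases, the unit vectors and the Walsh--Paley functions. By Paley's theorem \cite{Pa}, their basis constants are bounded by some $b_p$. If $p<2$, let $\{x_k\}$ be the unit vectors of $\ell^p_n$ and $\{u_k\}$ the Walsh basis of $\ell^p_M$. If $p>2$, let $\{x_k\}$ be the Walsh basis of $\ell^p_n$ and $\{u_k\}$ the unit vectors of $\ell^p_M$. In both cases
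\begin{equation}\label{xu}
\|a\|_{p_0}\le\Big\|\sum_ka_kx_k\Big\|,\qquad\Big\|\sum_ka_ku_k\Big\|\le\|a\|_{p_1}.
\end{equation}
Moreover, for independent random variables with mean zero and $|\xi_k|\le1$,
\begin{equation}\label{xi}
\SE\Big\|\sum_{k=1}^n\xi_kx_k\Big\|\lesssim n^{1/p_0}.
\end{equation}
This is trivial if $p<2$, and follows from symmetrization and Khintchine's inequality if $p>2$.

\smallskip
\emph{The basis.} Split $\{x_k\}$ into $n/D$ consecutive blocks of length $D$, with spans $E_i$. Split $\{u_k\}$ into $n/D$ consecutive blocks of length $8^D$, with spans $U_i$. The set of codewords
\[
\cC=\{g\in\SZ^D\colon\|g\|_1\le D\}
\]
has at most $2^D\binom{2D}D\le8^D$ elements. So we can select distinct vectors $u_{i,g}$, $g\in\cC$, in the $i$-th block of $\{u_k\}$. Let
\[
x_{i,g}=\sum_{l=1}^Dg_l\,x_{(i-1)D+l},\qquad w=D8^D .
\]
Define $V_i:U_i\to E_i$ by $V_iu_{i,g}=x_{i,g}/w$, and $V_iu_k=0$ for the other vectors of the block. Since $\|x_{i,g}\|\le D$ and $\|u_k^*\|\le2b_p$, we have $\|V_i\|\le2b_p$.

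The spaces $E_i\oplus_pU_i$ form a decomposition of $\ell^p_n\oplus_p\ell^p_M$ with constant at most $b_p$. By Lemma \ref{glue} we obtain an enlargement $\sA$ with $\bb(\sA)\lesssim1$ which, after rescaling, contains all the vectors
\[
x_k\qquad\text{and}\qquad\be_{i,g}=x_{i,g}+w\,u_{i,g}.
\]
In particular $\omega_m=0$ for $m\ge n$.

\smallskip
\emph{The approximation.} Let $x=\sum a_kx_k$ with $\|x\|\le1$, let $h=n^{-1/p_0}$, and fix an integer $0\le L\le D$. By \eqref{xu}, at most $n/D$ coefficients satisfy $|a_k|>Dh$. We keep these terms as they are. Put $c_k=0$ for these indices and $c_k=a_k/h$ for the others. Then $|c_k|\le D$ and, by H\"older's inequality, $\sum|c_k|\le n$.

Round each $c_k$ to a neighbouring point of $2^{-L}\SZ$, independently and without bias. By \eqref{xi}, some outcome $c'$ satisfies
\begin{equation}\label{round}
\Big\|h\sum_k(c_k-c_k')x_k\Big\|\lesssim2^{-L},\qquad|c_k'|\le D,\qquad\sum_k|c_k'|\le2n .
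\end{equation}
Expanding each $|c'_k|$ in base $2$ we write
\[
c'=z^0+\sum_{l=1}^L2^{-l}z^l,
\]
where $z^0\in\SZ^n$, $|z^0_k|\le|c_k'|$, and $z^l\in\{0,\pm1\}^n$ for $l\ge1$.

For $l\ge1$, each block of $z^l$ is a codeword. If the $i$-th block of $z^0$ has $\ell^1$ norm $\nu_i$, then it is a sum of $\lceil\nu_i/D\rceil\le D$ codewords, and $\sum_i\lceil\nu_i/D\rceil\le3n/D$. Therefore
\[
\sum_kc_k'x_k=\sum_{i,g}\lambda_{i,g}\,x_{i,g},
\]
with at most $(L+3)n/D$ nonzero terms, and with $\sum_g|\lambda_{i,g}|\le D+1$ for every $i$. We now replace each $x_{i,g}$ by $\be_{i,g}$. By \eqref{xu}, the resulting error in the approximation of $x$ is
\[
hw\Big\|\sum_{i,g}\lambda_{i,g}u_{i,g}\Big\|\le hw(D+1)n^{1/p_1}\le32^Dn^{-\gamma}\le32^{-D}\le2^{-L}.
\]
Together with \eqref{round}, this shows that $\omega_m\lesssim2^{-L}$ when $m\ge(L+4)n/D$. For $4n/D\le m<n$ take $L=\lfloor mD/n\rfloor-4$. We get $\omega_m\lesssim2^{-mD/n}$, a bound which is trivial for the other values of $m$.
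\end{proof}

\begin{proof}[Proof of \eqref{up} for $1<p<\infty$, $p\ne2$]
Apply Lemma \ref{transfer} to the enlargements $\sA_j$ given by Proposition \ref{P1}. The resulting basis depends only on $p$ and $d$. Given $r$ and $J\ge1$, let
\[
m_j=\Big\lceil\frac{(r+1)(J-j)\,n_j}{c_p\log_2(2n_j)}\Big\rceil\quad\text{if }j<J,\qquad m_j=0\quad\text{if }j\ge J .
\]
For $j<J$ we have $\omega_{m_j}(\sA_j)\lesssim2^{-(r+1)(J-j)}$ and $(j+1)(J-j)\ge J$. Hence
\[
\sum_j2^{-jr}\omega_{m_j}(\sA_j)\lesssim2^{-Jr},\qquad
\sum_jm_j\lesssim\frac1J\sum_{j<J}(J-j)^22^{jd}\lesssim\frac{2^{Jd}}J .
\]
For large $N$ we can thus choose $J$ with $2^{Jd}\approx N\log N$ and $\sum m_j\le N/2$. Then \eqref{tr} gives $\sigma_N(F,\sB)\lesssim(N\log N)^{-\al}$. Bounded values of $N$ only affect the constant.
\end{proof}

\begin{remark}
If $p<2$, this basis contains every wavelet except possibly the $v_k$ in the proof of Lemma \ref{transfer}. There is at most one of these in each generation.
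\end{remark}

\subsection{The difference basis and $L^1$}\label{ex2}

In $\ell^1$ the tags can be made to cancel each other.

\begin{proposition}\label{P2}
Every $\ell^1_n$ has an enlargement $\sA$ with $\bb(\sA)\le3$, $\omega_n(\sA)=0$ and $\omega_m(\sA)\lesssim1/(m+1)$ for all $m\ge0$.
\end{proposition}

\begin{proof}
Fix a finite $\frac1n$-net in the unit ball of $\ell^1_n$. Let $x$ be in the net and $1\le m\le n$. Let $x'$ be the part of $x$ where $|x_k|>1/m$, which has fewer than $m$ nonzero entries. Read $x-x'$ from left to right, closing a piece as soon as its norm reaches $1/m$. This gives
\[
x=x'+\tfrac1m(g_1+\dots+g_l)+x'',
\]
where $0\le l\le m$, $1\le\|g_i\|\le2$, $\|x''\|<1/m$ and $\max\supp g_i<\min\supp g_{i+1}$.

For each of the finitely many nonempty sequences $g=(g_1,\dots,g_l)$ so obtained, add to $\ell^1_n$ a copy $U_g$ of $\ell^1_l$. In $U_g$ take the difference basis $u_{g,1}=\delta_1$, $u_{g,i}=\delta_i-\delta_{i-1}$. It is monotone, its coefficient functionals have norm $1$, and $\|\sum_iu_{g,i}\|=1$. Let $\sA$ consist of the unit vectors of $\ell^1_n$ and the vectors
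\[
\be_{g,i}=g_i+u_{g,i}.
\]
Then $x'+\frac1m\sum_i\be_{g,i}$ is within $2/m$ of $x$. So $\omega_{2m}\le3/m$ for $1\le m\le n$, and clearly $\omega_n=0$.

We order $\sA$ by listing, right after the $k$-th unit vector, all the $\be_{g,i}$ with $\max\supp g_i=k$. Let $z=(y,(u_g)_g)$ with $y\in\ell^1_n$ and $u_g=\sum_ic_{g,i}u_{g,i}$. Its expansion is
\[
z=\Big(y-\sum_{g,i}c_{g,i}g_i\Big)+\sum_{g,i}c_{g,i}\be_{g,i}.
\]
An initial segment of $\sA$ consists of the first $k$ unit vectors and, for each $g$, the $\be_{g,i}$ with $i\le i_g$. Let $P$ be the projection onto the first $k$ coordinates. Then $Pg_i=g_i$ for $i\le i_g$, and $Pg_i=0$ for $i>i_g+1$. So the $\ell^1_n$ component of the corresponding partial sum of $z$ is
\[
Py-\sum_gc_{g,i_g+1}Pg_{i_g+1},
\]
where a term is omitted if $i_g$ is the length of $g$. Its norm is at most $\|y\|+2\sum_g\|u_g\|$. The component in $U_g$ has norm at most $\|u_g\|$. Hence $\bb(\sA)\le3$.
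\end{proof}

\begin{proof}[Proof of \eqref{up} for $p=1$]
Apply Lemma \ref{transfer} to these enlargements. For large $N$, let $J$ be the largest integer with $\sum_{j\le J}n_j\le N/4$, and put
\begin{equation}\label{mj}
m_j=n_j\quad\text{if }j\le J,\qquad m_j=\Big\lfloor\frac N{8(j-J)^2}\Big\rfloor\quad\text{if }j>J .
\end{equation}
Then $\sum m_j\le N/2$, and
\begin{equation}\label{omj}
\omega_{m_j}(\sA_j)=0\quad\text{if }j\le J,\qquad\omega_{m_j}(\sA_j)\lesssim\frac{(j-J)^2}N\quad\text{if }j>J .
\end{equation}
So \eqref{tr} gives $\sigma_N(F,\sB)\lesssim2^{-Jr}/N\approx N^{-\al-1}$.
\end{proof}

\subsection{The summing basis and $C(\ST^d)$}\label{ex3}

Here we spread a vector over $m$ copies of the space, as in Pe\l czy\'nski's construction \cite{Pe}.

\begin{proposition}\label{P3}
For all $n,m\ge1$ there is an enlargement $\sA$ of $\ell^\infty_n$ with $\bb(\sA)\lesssim1$ and $\omega_m(\sA)\lesssim1/m$.
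\end{proposition}

\begin{proof}
Let $g_1,\dots,g_L$ be a $\frac1m$-net in the unit ball of $E=\ell^\infty_n$. View $U=\ell^\infty_{2^L}$ as a space of dyadic step functions. In each generation of its Haar basis, replace the first function by the sum of the whole generation. The new basis of each generation is monotone. So we obtain a basis of $U$, with constant at most $3$, which contains the Rademacher functions $r_1,\dots,r_L$.

These functions are isometrically equivalent to the unit vectors of $\ell^1_L$. The Hahn--Banach theorem, applied to each coordinate, gives $V:U\to E$ with $\|V\|\le1$ and $Vr_l=g_l$. By Lemma \ref{glue}(b), $E\oplus_\infty U$ has a basis with constant at most $12$ which contains all the pairs $(g_l,r_l)$.

Let $Z=\ell^\infty_m(E)\oplus_\infty\ell^\infty_m(U)$ and $s_i=\delta_i+\dots+\delta_m$. The maps
\[
\iota_i(x,u)=(s_i\otimes x,\ \delta_i\otimes u),\qquad1\le i\le m,
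\]
are isometries of $E\oplus_\infty U$ into $Z$, and their ranges form a monotone decomposition of $Z$. By Lemma \ref{glue}(a), $Z$ has a basis with constant at most $36$ which contains all the $\iota_i(g_l,r_l)$. Embed $E$ isometrically in $Z$ by
\[
\iota(x)=\frac1m\sum_{i=1}^m\iota_i(x,0)=\Big(\big(\tfrac imx\big)_{i=1}^m,\,0\Big).
\]
Then $\|\iota(g_l)-\frac1m\sum_i\iota_i(g_l,r_l)\|=1/m$, so that $\sigma_m(\iota(x))\le2/m$ whenever $\|x\|\le1$.

Finally, the map
\[
\big((x_i)_{i},(u_i)_i\big)\mapsto\big(x_m,\ (x_i-\tfrac imx_m)_{i<m},\ (u_i)_i\big)
\]
takes $Z$ onto a space $\ell^\infty_{n'}$ and sends $\iota(x)$ to $(x,0,0)$. This map and its inverse have norm at most $2$. The image of our basis is the required enlargement.
\end{proof}

\begin{proof}[Proof of \eqref{up} for $p=\infty$]
Given a large $N$, define $m_j$ by \eqref{mj}. Let $\sA_j$ be the unit vector basis if $j\le J$ or $m_j=0$. Otherwise take it from Proposition \ref{P3}, with $m=m_j$. Then \eqref{omj} holds and Lemma \ref{transfer} applies as before. This completes the proof of Theorem \ref{th1}.
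\end{proof}

\begin{remark}\label{remC}
No single Schauder basis of $C(\ST^d)$ satisfies \eqref{up} for all $N$. In fact, if $\sigma_N(F,\sB)=O(N^{-\beta})$ with $\beta>1$, then $\beta\le\al+\frac12$.

To see this, note that the $k$-th largest coefficient of $f\in F$ is at most $\ttK\sigma_{k-1}(f)=O(k^{-\beta})$. Let $n=n_j$ and write $\be_k^*(c_F2^{-jr}R_j\e)=\langle a_k,\e\rangle$ with $a_k\in\SR^n$. Discard the indices with $a_k=0$ and relabel the others so that $\|a_k\|_2$ decreases. By the Paley--Zygmund inequality, $|\langle a_i,\e\rangle|\ge\|a_i\|_2/2$ with probability at least $3/16$. So for some $\e$ this holds for at least $3k/16$ indices $i\le k$, and therefore $\|a_k\|_2=O(k^{-\beta})$, uniformly in $j$.

We thus have an absolutely convergent expansion on $\SR^n$,
\[
c_F2^{-jr}I=\sum_k\langle a_k,\cdot\,\rangle\,Q_j\be_k,\qquad\|Q_j\be_k\|_2\lesssim\sqrt n .
\]
Compose it with the orthogonal projection onto $\{a_k\colon k\le n/2\}^\perp$ and take traces. This gives $n^{1-\al}=O(n^{3/2-\beta})$, as claimed.
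\end{remark}

\subsection{General bases in $\SX_p$}\label{ex4}

If only $\ttK$ has to be bounded, the tags can be made to cancel for every $p$.

\begin{proposition}\label{P4}
For $1\le p\le\infty$ and $n,m\ge1$ there is an enlargement $\sA$ of $\ell^p_n$ with $\ttK(\sA)\le9$ and $\omega_m(\sA)\le2/m$.
\end{proposition}

\begin{proof}
Write $\bone=(1,\dots,1)$, and let $p'$ be the conjugate exponent. In $\ell^p_m$ the system
\[
u_i=\delta_i-\frac{1-m^{-1/p}}m\,\bone,\qquad u_i^*=\delta_i+\frac{m^{1/p}-1}m\,\bone
\]
is biorthogonal, with $\|u_i\|_p\le2$, $\|u_i^*\|_{p'}\le2$ and $\|\sum_iu_i\|_p=1$. For each $g$ in a finite $\frac1m$-net in the unit ball of $\ell^p_n$, add a copy of $\ell^p_m$ with its system $\{u_{g,i},u^*_{g,i}\}$, and set $\be_{g,i}=g+u_{g,i}$. Then $\frac1m\sum_i\be_{g,i}$ is at distance $1/m$ from $g$. So $\omega_m\le2/m$ for any enlargement that contains all the $\be_{g,i}$.

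Together with the unit vectors $x_k$ of $\ell^p_n$, the $\be_{g,i}$ form a basis of the enlarged space. The functional associated with $\be_{g,i}$ is $u_{g,i}^*$, but the functionals $x_k^*$ may be large. We correct this by averaging, as Ovsepian and Pe\l czy\'nski \cite{OP} did. Fix an integer $L\ge\max_k\|x_k^*\|^2$. For each $k$ add a further copy of $\ell^p_L$, and replace $x_k$ by the $L+1$ vectors
\[
v_0=L^{-1/p}\bone,\qquad v_l=\delta_l-L^{-1}\bone+L^{-1/2}x_k,\quad1\le l\le L .
\]
Their biorthogonal functionals are $v_0^*=L^{-1/p'}\bone$ and $v_l^*=\delta_l-L^{-1}\bone+L^{-1/2}x_k^*$. Counting dimensions, we again have a basis. All its vectors and functionals have norm at most $3$.
\end{proof}

To prove the last assertion of Theorem \ref{th3}, argue as in the proof of \eqref{up} for $p=\infty$, with Proposition \ref{P4} in place of Proposition \ref{P3}.

\section{Further questions}

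By Theorem \ref{th3}, a basis of $L^p$ with the rate $(N\log N)^{-\al}$ must have $\bL\gtrsim(\log N)^\al$. We do not know how close to unconditional a basis can be and still beat wavelets.

\medskip\noindent{\bf Q1:} \emph{Is there a quasi-greedy basis of $L^p$, $1<p<\infty$, $p\ne2$, with $\sigma_N(F,\sB)=o(N^{-\al})$?}

\medskip
The bound \eqref{low} also applies to the unit ball of $B^r_{\tau,\theta}$ when $\tau<p$ and $\al>1/\tau-1/p$, since this ball contains a class of order $r$. For $p=2$ wavelets attain it. Our upper bounds for $p\neq2$, however, use $\tau\ge p$.

\medskip\noindent{\bf Q2:} \emph{What is the optimal rate over Schauder bases for these larger classes, in particular when $2<p<\infty$?}

\medskip
Finally, Remark \ref{remC} shows that in the uniform norm the answer changes if the basis is not allowed to depend on $N$.

\medskip\noindent{\bf Q3:} \emph{What is the best rate that one Schauder basis of $C(\ST^d)$ can give for all $N$?}

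\end{document}
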